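\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Small bimolecular CRNs admitting arbitrary dynamics]{Small bimolecular mass action reaction networks admitting arbitrary dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How large must a bimolecular mass action network be in order to display a prescribed behaviour? We show that for robust behaviours there is a bound which depends only on their dimension. We exhibit a single bimolecular network, with six species and eighteen reactions, whose Poincar\'e maps approximate every orientation-preserving embedding of the disc in the plane, to any accuracy and with any number of derivatives, while contracting all remaining directions. Only the rate constants depend on the map and on the accuracy. In particular, this network admits the suspension of every hyperbolic attractor of an orientation-preserving planar diffeomorphism, and any finite collection of these can coexist. In each dimension $d$ we give an explicit network with the corresponding property, having $d+4$ species if $d$ is even and $d+5$ if $d$ is odd. At least $d+2$ species are necessary. One further species makes the networks mass conserving. The proofs use no computer calculations.
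\end{abstract}

\maketitle

\section{Introduction}

\subsection{Complex dynamics in small reaction networks}

One approach to chemical reaction networks (CRNs) is to find the smallest networks capable of a given behaviour, and then to transfer the behaviour to larger networks by inheritance theorems \cite{Bsplit,BBHinherit}. Bimolecular networks with mass action kinetics are the main case of interest. Wilhelm and Heinrich \cite{WH} found a minimal bimolecular oscillator. Banaji and Boros \cite{BB} determined all bimolecular networks of the least possible size, three species and four reactions, which admit Hopf bifurcation, and showed that many of them can have two periodic orbits. Related classifications appear in \cite{BBHthree,BBHplanar,WX}. Small chaotic networks are constructed in \cite{Plesa} and found numerically in \cite{PS}.

These results treat one behaviour at a time. They leave open how the minimal size grows as the behaviour becomes more complicated.

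General upper bounds come from realisation theorems. Any structurally stable dynamics occurs in a sufficiently large neural network or Lotka--Volterra system \cite{Vak,KV}. Sufficiently large bimolecular networks approximate arbitrary differential equations \cite{Wil,SSW,DQOP} and input--output maps with fading memory \cite{Briat}, and can have any given number of limit cycles \cite{EK}. In all these constructions the network is built after the target has been chosen, and it grows with the complexity of the target or with the accuracy required. Our purpose is to show that this growth is unnecessary.

\subsection{Outline of the results}

We begin with an informal account. Consider the bimolecular network
\begin{equation}\label{eqU2}
\begin{gathered}
0\to\sY,\qquad \sY\to0,\qquad \sY\to\sS+\sY,\qquad \sS\to0,\\
\sS+\sP\to2\sP,\qquad \sP\to0,\qquad \sP+\sY\to\sP,\qquad 2\sP\to\sP+\sY,\\[4pt]
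\sX_1+\sX_2\to2\sX_2,\qquad \sX_2+\sX_3\to2\sX_3,\qquad \sX_3+\sX_1\to2\sX_1,\\
\sX_1\to2\sX_1,\qquad \sX_2\to2\sX_2,\qquad \sX_3\to0,\qquad 2\sX_1\to\sX_1,\\
\sX_1+\sX_2\to\sX_1,\qquad \sP+\sX_1\to\sX_1+\sX_2,\qquad \sP+\sX_2\to\sP.
\end{gathered}
\end{equation}
Let $F$ be any orientation-preserving smooth embedding of the disc in the plane. We show that, for an open set of rate constants, \eqref{eqU2} has a first return map which is as close as we please, in any $C^r$ norm, to
\[
(x,w)\mapsto(F(x),0),\qquad x\in\R^2,\ w\in\R^3 .
\]
We call such a network $2$-universal. It admits every behaviour of these planar maps which survives small perturbations. So the smallest bimolecular network with any such behaviour has at most six species.

More generally, for each even $d$ we construct a $d$-universal bimolecular network $\mathcal U_d$ with $d+4$ species (Theorem~\ref{thmmain}). No bimolecular network with fewer than $d+2$ species is $d$-universal (Lemma~\ref{lemlower}). Consequences for attractors, for diffeomorphisms of closed manifolds, and for mass conserving networks are given in Section~\ref{secmain}.

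The networks have two parts. The first eight reactions in \eqref{eqU2} form a \emph{generator}, whose stable periodic orbits reproduce any periodic signal in an averaged sense (Section~\ref{secgen}). The remaining reactions form a \emph{register}: a Lotka--Volterra system which, when driven by the right scalar signal, carries out any prescribed map (Section~\ref{secreg}).

Several of the ideas come from elsewhere. Universal dynamics, in which rescaled iterates approximate all maps of a ball, was introduced by Bonatti and D\'iaz \cite{BD} and Turaev \cite{Tur03,Tur15}. We borrow from them the use of long compositions of simple maps. Their results are obtained by perturbation in infinite-dimensional spaces of maps, whereas a fixed network has finitely many parameters. Fixed differential equations are known whose individual solutions approximate any continuous function \cite{Rubel,BP}, or whose periodic orbits include all knots \cite{GH}. Our generator is a relative of the former, with the extra requirement that the solution be periodic and stable. That a few vector fields can generate all isotopies approximately is known in control theory \cite{CLT,AS} and in complex analysis \cite{And}, and we use the saturation method of Jurdjevic and Kupka \cite{JK}. Large translations of the variables are a standard way to make an equation chemical; see \cite{Plesa}. We know of no earlier explicit finite-parameter family of polynomial vector fields, chemical or not, which has been shown to be $2$-universal.

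\section{Preliminaries}

\subsection{Maps and vector fields}

Smooth means $C^\infty$. We write $e_j$ for the standard basis vectors, $\mathbf 1$ for their sum, and $\exp(tf)$ for the time-$t$ map of a vector field $f$, on its natural domain. Maps \textbf{converge smoothly} if all their derivatives converge uniformly on compact subsets of the domain of the limit.

We often use the \textbf{product formula}: if $(G_h-\id)/h\to f$ smoothly as $h\to0^+$, then for each $t\ge0$
\begin{equation}\label{eqproduct}
G_h^{\lfloor t/h\rfloor}\to\exp(tf)\quad\text{smoothly}.
\end{equation}
This is the convergence theorem for consistent one-step methods, applied to $\dot z=f(z)$ together with its variational equations of each order.

Let $B$ be the closed unit ball in $\R^d$. A \textbf{target} is an orientation-preserving smooth embedding $F\colon B\to\R^d$. By the disc theorem and isotopy extension \cite[Chapter~8]{Hirsch}, every target is the restriction of the time-one map of a compactly supported, time-dependent vector field on $\R^d$.

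\subsection{Chemical reaction networks}

A \textbf{complex} is a nonnegative integer combination of species, and a \textbf{reaction} is an ordered pair $a\to b$ of distinct complexes. A CRN is a finite set of reactions. It is \textbf{bimolecular} if the coefficients of each complex, reactant or product, sum to at most two. With positive rate constants $\kappa_{a\to b}$, \textbf{mass action kinetics} gives the equation
\[
\dot\xi=\sum_{a\to b}\kappa_{a\to b}\,\xi^a\,(b-a)
\]
for the vector $\xi$ of concentrations. We also write $[\sX]$ for the concentration of $\sX$. The \textbf{rank} of the CRN is the dimension of the span of the vectors $b-a$. The cosets of this span meet the positive orthant in the \textbf{positive stoichiometric classes}.

A CRN of rank $d+1+k$, where $k\ge0$, is \textbf{$d$-universal} if the following holds. For every target $F$, integer $r\geq1$ and $\varepsilon>0$, there are rate constants, and a local cross-section to the flow in a positive stoichiometric class, with smooth coordinates $(x,w)\in\R^d\times\R^k$, such that the first return map $\Pi$ is defined on $B\times[-1,1]^k$ and
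\begin{equation}\label{eqdef}
\big\|\Pi(x,w)-(F(x),0)\big\|_{C^r(B\times[-1,1]^k)}<\varepsilon .
\end{equation}
Condition \eqref{eqdef} persists under small changes of the rate constants. By rescaling $x$, we may replace $B$ by any ball. A $(d+1)$-universal network is $d$-universal: use the maps $(x,\zeta)\mapsto(F(x),s\zeta)$ with $s>0$ small.

\begin{lemma}\label{lemlower}
A $d$-universal bimolecular CRN has rank at least $d+2$, and hence at least $d+2$ species.
\end{lemma}

\begin{proof}
We use a well-known divergence estimate (see \cite{BH}). As a polynomial in $\xi_j$, the right-hand side of the $j$th equation is $c_0+c_1\xi_j+c_2\xi_j^2$. Here $c_0\ge0$, and $c_2\le0$ by bimolecularity. So $\dot\xi_j/\xi_j$ is nonincreasing in $\xi_j$, and in the coordinates $\ln\xi_j$ the divergence is nonpositive. The product of the Floquet multipliers of a positive periodic orbit is therefore at most $1$.

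For the target $F(x)=2x$, condition \eqref{eqdef} gives a periodic orbit with $d$ multipliers close to $2$. The multipliers associated with the flow direction and with conservation laws equal $1$. Hence $k\geq1$.
\end{proof}

\subsection{The networks $\mathcal U_d$}

Let $d\geq2$ be even and put $n=d+1$. Let $\mathcal G$ be the network on $\sS,\sP,\sY$ formed by the first eight reactions in \eqref{eqU2}. The network $\mathcal U_d$ has $n$ further species $\sX_1,\dots,\sX_n$. It consists of $\mathcal G$ and the following reactions:
\begin{enumerate}
\item $\sX_k+\sX_j\to2\sX_j$, whenever the residue of $j-k$ modulo $n$, taken in $\{0,\dots,n-1\}$, is odd;
\item $\sX_j\to2\sX_j$ for $j=1$ and for even $j$, and $\sX_j\to0$ for odd $j\ge3$;
\item $2\sX_1\to\sX_1$, \ $\sX_1+\sX_2\to\sX_1$, \ $\sP+\sX_1\to\sX_1+\sX_2$, \ and \ $\sP+\sX_2\to\sP$.
\end{enumerate}
Thus $\mathcal U_d$ is bimolecular, with $d+4$ species, $\binom{d+2}{2}+12$ reactions, and rank $d+4$. The network \eqref{eqU2} is $\mathcal U_2$.

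The pattern in (1) comes from the following matrix. Identify $\R^n$ with the real trigonometric polynomials of period $n$ and degree at most $d/2$, through their values at $1,\dots,n$. Let $A$ be the matrix of $-\frac{d}{ds}$. Then $e^{tA}$ is translation by $t$, so that, with indices taken modulo $n$,
\begin{equation}\label{eqA}
e^{A}e_k=e_{k+1},\qquad e^{nA}=\id,\qquad A\mathbf 1=0 .
\end{equation}
The vector $e_k$ corresponds to the function $\sin(\pi(s-k))\big/\big(n\sin(\pi(s-k)/n)\big)$. Differentiating it gives $A_{jj}=0$ and
\[
A_{jk}=\frac{(-1)^{j-k+1}\,\pi}{n\sin(\pi(j-k)/n)}\qquad(j\ne k).
\]
So $A$ is skew-symmetric, and $A_{jk}>0$ exactly for the pairs in (1).

\section{A three-species signal generator}\label{secgen}

The goal of this section is the following.

\begin{prop}\label{propgen}
Let $T,\eta>0$, and let $V\colon[0,T]\to\R$ be Lipschitz with $V(0)=0$. There are rate constants for $\mathcal G$, a positive periodic solution of least period $T$, and constants $\alpha,\beta>0$, such that both nontrivial Floquet multipliers have modulus less than $\eta$, and
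\[
\Big|\int_0^t\big(\alpha[\sP](s)-\beta\big)\,ds-V(t)\Big|<\eta\qquad(0\le t\le T).
\]
\end{prop}

\subsection{Reduction to a map of the interval}

Let $\gamma,\delta,\mu>0$ and $\lambda>1$. Put $a=(\lambda-1)/2$ and $b=3\lambda/2$, and consider
\begin{equation}\label{eqmodel}
\dot p=\frac{up}{\mu},\qquad
\dot u=1-\gamma u+\frac y\delta-\frac p\mu,\qquad
\dot y=-\frac y\delta+\frac{bp^2-ap}{\mu}.
\end{equation}

This system is a limit of mass action systems for $\mathcal G$. For large $M$ put $M'=\delta(1+\gamma M)$ and
\[
[\sS]=M+u,\qquad[\sP]=p/M,\qquad[\sY]=(M'+y)/M^2,
\]
and take the following rate constants.
\[
\begin{array}{ll@{\qquad\quad}ll}
0\to\sY & M'/(M^2\delta) & \sS+\sP\to2\sP & 1/\mu\\
\sY\to0 & 1/\delta & \sP\to0 & M/\mu\\
\sY\to\sS+\sY & M^2/\delta & \sP+\sY\to\sP & aM/(M'\mu)\\
\sS\to0 & \gamma & 2\sP\to\sP+\sY & b/\mu
\end{array}
\]
The mass action equations are then \eqref{eqmodel} with the additional terms
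\begin{equation}\label{eqerror}
-\frac{bp^2}{M\mu},\qquad-\frac{up}{M\mu},\qquad-\frac{apy}{M'\mu}
\end{equation}
in $\dot p$, $\dot u$ and $\dot y$ respectively. These tend smoothly to zero as $M\to\infty$.

For $\mu\ll\delta\ll1$, the variable $p$ in \eqref{eqmodel} forms short pulses separated by quiet intervals. A pulse which begins with $u=u_0>0$ and $y=0$ reverses the sign of $u$ and changes $y$. The quick decay of $y$ then brings $u$ to the value $-\lambda u_0(1-u_0^2)$. After this $\dot u=1-\gamma u$, and the next pulse begins when the integral of $u$ returns to zero.

Accordingly, for $s>0$ define $h(s)\in(0,1/\gamma)$ by
\begin{equation}\label{eqh}
\int_{-s}^{h(s)}\frac{u\,du}{1-\gamma u}=0,
\end{equation}
and let $h(0)=0$. The passage from $-s$ to $h(s)$ takes time $s+h(s)$, as we see by integrating $\dot u=1-\gamma u$. Put
\[
g_\lambda(u)=h\big(\lambda u(1-u^2)\big),\qquad \tau(u)=u+h^{-1}(u),\qquad c=1/\sqrt3 .
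\]
The map $g_\lambda$ increases on $[0,c]$, decreases on $[c,1]$, and vanishes at $0$ and $1$. The next lemma makes the description above precise. It is proved in Appendix~\ref{applimit}.

\begin{lemma}\label{lemlimit}
Let $u_1,\dots,u_N\in(0,1)$ be a periodic orbit of $g_\lambda$, of least period $N$, which contains $c$. If $\delta$ and then $\mu$ are small enough, \eqref{eqmodel} has a periodic orbit in $\{p>0\}$ with the following properties as $\mu\to0$ and then $\delta\to0$.
\begin{enumerate}
\item Its nontrivial multipliers tend to $0$, and its least period tends to $\sum_j\tau(u_j)$.
\item The measure $\mu^{-1}p\,dt$ converges weakly to a periodic train of point masses $2u_j$, in which the $j$th mass follows the preceding one after time $\tau(u_j)$.
\end{enumerate}
\end{lemma}

In view of this lemma, we define the \textbf{duration} of an orbit segment $(u_j)$ to be $\sum\tau(u_j)$, and its \textbf{mass} to be $\sum2u_j$.

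\subsection{Excursions}

Expanding \eqref{eqh} shows that $h^{-1}(u)=u\,\varphi(\gamma u)$, where $\varphi$ is analytic near $0$, does not depend on $\gamma$, and satisfies $\varphi(x)=1+\frac23x+O(x^2)$. For small $\gamma$, let $\lambda_*$ be the parameter at which $g_\lambda(c)=1$, and write $g=g_{\lambda_*}$. Let
\[
L\colon[0,1]\to[0,c],\qquad R\colon[0,1]\to[c,1]
\]
be the two continuous inverse branches of $g$. We fix $\gamma>0$, once and for all, so small that the following hold.
\begin{enumerate}
\item[(G1)] $g_\lambda(u)\ge\frac32u$ on $[0,c]$ for all $\lambda$ near $\lambda_*$. In particular, $L(u)\le\frac23u$.
\item[(G2)] $R^k(c)$ converges to a fixed point $u_*>0$ of $g$ as $k\to\infty$.
\item[(G3)] $\psi(s):=\varphi(\gamma\sqrt s)$ is increasing and strictly concave on $[0,1]$.
\end{enumerate}

To see that this is possible, note that $g(u)\to\frac{3\sqrt3}{2}u(1-u^2)$ in $C^1$ as $\gamma\to0$. The limiting map satisfies $g(u)\geq\sqrt3\,u$ on $[0,c]$, which gives (G1). It also satisfies $g(0.7)>0.9$, $g(0.9)<c$, and $g'<-1.2$ on $[0.7,0.9]$. So $R$ maps $[c,0.9]$ into $[0.7,0.9]$ and is a contraction on the latter interval, which gives (G2). Finally, with $x=\gamma\sqrt s$, the signs of $\psi'$ and $\psi''$ are those of $\varphi'(x)$ and $x\varphi''(x)-\varphi'(x)$. This gives (G3).

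For $k\ge0$, the \textbf{excursion of type $k$} is the orbit
\[
\dots,\ L^2R^k(c),\ LR^k(c),\ R^k(c),\ \dots,\ R(c),\ c,\ 1,\ 0,\ 0,\ \dots
\]
of $g$. By (G1) its duration $T_k$ and mass $J_k$ are finite.

\begin{lemma}\label{lemmeans}
The ratios $J_k/T_k$ are not all equal.
\end{lemma}

\begin{proof}
Give each point $u_j$ of the excursion of type $k$ a weight proportional to $u_j$, and write $\langle\cdot\rangle$ for the resulting average. Put $s_k=\langle u^2\rangle$. Summing the relation $h^{-1}(u_{j+1})=\lambda_*u_j(1-u_j^2)$ over all $j$ gives
\[
\langle\psi(u^2)\rangle=\lambda_*(1-s_k),\qquad\text{and hence}\qquad \frac{J_k}{T_k}=\frac{2}{1+\lambda_*(1-s_k)} .
\]
The excursion contains both $c$ and $1$, so (G3) and Jensen's inequality give $\lambda_*(1-s_k)<\psi(s_k)$. The increasing function $\psi(s)-\lambda_*(1-s)$ vanishes at $s=u_*^2$. Hence $s_k>u_*^2$ for every $k$. On the other hand, $s_k\to u_*^2$ by (G1) and (G2). So the $s_k$ are not all equal.
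\end{proof}

Next we join excursions into a superstable periodic orbit, by an argument familiar from kneading theory \cite{MT}.

\begin{lemma}\label{lemconcat}
Let $k_1,\dots,k_m\ge0$. For suitable $\lambda$, the map $g_\lambda$ has a periodic orbit in $(0,1)$ through $c$, one least period of which consists of $m$ consecutive blocks whose durations and masses are as close as we please to $T_{k_1},\dots,T_{k_m}$ and $J_{k_1},\dots,J_{k_m}$.
\end{lemma}

\begin{proof}
Build a finite backward orbit of $g$, starting at $c$, by applying in succession
\[
R^{k_m};\qquad L^N,\ R,\ L,\ R^{k_{m-1}};\qquad\dots;\qquad L^N,\ R,\ L,\ R^{k_1}.
\]
As $N\to\infty$, the point reached after each $L^N$ tends to $0$, and the next two points tend to $R(0)=1$ and $L(1)=c$. The pieces of this orbit therefore converge to the required excursions, except that the first excursion lacks its initial tail and the last lacks the point $1$. By (G1), the durations and masses converge too. Fix a large $N$.

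All points of the backward orbit lie in $(0,1)$. So there is $\lambda_1<\lambda_*$, as close to $\lambda_*$ as we like, such that for $\lambda\in[\lambda_1,\lambda_*]$ the same sequence of inverse branches of $g_\lambda$ can be applied. The resulting points depend continuously on $\lambda$ and lie in $(0,g_\lambda(c))$. Let $q(\lambda)$ be the last point obtained, and let $L_\lambda$ be the left inverse branch of $g_\lambda$. The continuous function
\[
\lambda\mapsto g_\lambda^2(c)-L_\lambda^{N'}(q(\lambda))
\]
is negative at $\lambda_*$. By (G1) it is positive at $\lambda_1$ if $N'$ is large. At a zero of this function, $c$ is periodic.

The points $L_\lambda^j(q(\lambda))$, $1\le j\le N'$, approximate the missing tail, again with a uniform geometric bound. The point $g_\lambda(c)$ approximates the missing point $1$. Preimages of points below $g_\lambda(c)$ differ from $c$, so the period constructed is the least one.
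\end{proof}

\begin{proof}[Proof of Proposition~\ref{propgen}]
Multiplying all rate constants by a common factor rescales time, so we may take $T=1$. Extend $V$ by a constant to $[0,\infty)$. By Lemma~\ref{lemmeans} there are two types of excursion, labelled $+$ and $-$, and a number $\sigma>0$, such that
\[
\Delta_-:=J_--\sigma T_-<0<J_+-\sigma T_+=:\Delta_+ .
\]
Choose $\theta>0$ with $\theta\,\mathrm{Lip}(V)\,T_\pm\le|\Delta_\pm|$. For large $N$ put $V_N(t)=\theta NV(t/N)$.

We choose a sequence of excursions one at a time. Suppose that those chosen so far have total duration $t$. Take type $+$ next if the sum of their $\Delta$'s is at most $V_N(t)$, and type $-$ otherwise. Stop as soon as $t\geq N$. By the choice of $\theta$, after each step the sum of the $\Delta$'s differs from $V_N(t)$ by at most $2\max|\Delta_\pm|$.

Apply Lemma~\ref{lemconcat} to this sequence, and then Lemma~\ref{lemlimit}. The resulting periodic orbit of \eqref{eqmodel} is linearly stable. So it persists, as a positive periodic orbit of $\mathcal G$, when the terms \eqref{eqerror} are added with $M$ large. We obtain a periodic solution with multipliers of modulus less than $\eta$, and with least period $T'$, such that
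\[
|T'-N|\le C,\qquad\Big|\int_0^t\Big(\frac p\mu-\sigma\Big)ds-V_N(t)\Big|\le C\quad(0\le t\le T').
\]
Here $C$ is independent of $N$, since $p\geq0$ and each block has bounded duration and mass.

Rescale time so that the period is $1$, and divide the second inequality by $\theta N$. With $\alpha=T'M/(\theta N\mu)$ and $\beta=T'\sigma/(\theta N)$, the error in the proposition is $O(1/N)$.
\end{proof}

\section{Steering the register}\label{secreg}

Recall that $n=d+1\ge3$ is odd. For $\rho>0$ and $z\in\R^n$, define $\phi(z)\in\R^n$ by
\[
\phi_2(z)=z_2,\qquad\phi_k(z)=(e^{\rho z_k}-1)/\rho\quad(k\ne2).
\]
We will see in Section~\ref{secmain} that the species $\sX_j$ can be made to follow the control system
\begin{equation}\label{eqcontrol}
\dot z=f_\rho(z)+v(t)\,\phi_1(z)\,e_2,\qquad f_\rho(z):=A\phi(z)+\rho\,(1-\phi_1(z))\,e_1 .
\end{equation}
We write $z=(x,\zeta)$ with $x\in\R^d$ and $\zeta\in\R$.

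\begin{prop}\label{propreg}
Let $F$ be a target, $r\geq1$ and $\varepsilon>0$. There are $\rho,T,\eta>0$ and a Lipschitz function $V\colon[0,T]\to\R$, with $V(0)=0$, having the following property. If $v$ is continuous and $|\int_0^tv-V(t)|<\eta$ on $[0,T]$, then the time-$T$ map of \eqref{eqcontrol} is defined on $B\times[-1,1]$, and is within $\varepsilon$ of $(x,\zeta)\mapsto(F(x),0)$ in $C^r$ on this set.
\end{prop}

\subsection{Attainable maps}

An impulse of size $s\in\R$ in $v$ produces the \textbf{kick} $K_s(z)=z+s\,\phi_1(z)\,e_2$. A \textbf{$\rho$-word} is a finite composition of kicks and of maps $\exp(tf_\rho)$ with $t\geq0$, all with the same $\rho$.

A smooth map $G$ from an open subset of $\R^n$ to $\R^n$ is \textbf{attainable} if, for each compact subset of its domain, each $r$ and each $\varepsilon>0$, and for \emph{all} sufficiently small $\rho$, some $\rho$-word is within $\varepsilon$ of $G$ in $C^r$ on that set. Compositions and smooth limits of attainable maps are attainable. Let $\mathcal C$ be the set of polynomial vector fields $f$ for which $\exp(tf)$ is attainable for all $t\ge0$.

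\begin{lemma}\label{lemcone}
Every element of $SL_n(\R)$ is attainable. The set $\mathcal C$ is a convex cone, is closed under smooth limits among polynomial fields, and is invariant under changes of coordinates in $SL_n(\R)$. The space $\mathcal C\cap(-\mathcal C)$ is a Lie algebra.
\end{lemma}

\begin{proof}
As $\rho\to0$ we have $\exp(f_\rho)\to e^A$ and $K_s\to\id+sE_{21}$ smoothly, where $E_{jk}=e_je_k^{\mathrm t}$. By \eqref{eqA}, the maps
\[
e^{jA}(\id+sE_{21})e^{(n-j)A}=\id+sE_{j+2,j+1}\qquad(0\le j<n)
\]
are attainable, with indices taken modulo $n$. For distinct $j,k,l$, the commutator of $\id+sE_{jk}$ and $\id+E_{kl}$ is $\id+sE_{jl}$. So all the matrices $\id+sE_{jk}$, $j\neq k$, are attainable, and these generate $SL_n(\R)$.

Invariance of $\mathcal C$ follows by conjugating flows, and closedness follows from the continuous dependence of flows on the field. For sums, apply \eqref{eqproduct} to $\exp(hf)\circ\exp(h\tilde f)$. For brackets, apply it to the commutator of $\exp(\sqrt h\,f)$ and $\exp(\sqrt h\,\tilde f)$.
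\end{proof}

The nonlinear terms of $f_\rho$ vanish as $\rho\to0$, but their effect accumulates over times of order $1/\rho$. This is enough to generate all the fields we need.

\begin{lemma}\label{lemdivfree}
$\mathcal C$ contains every divergence-free polynomial vector field, and also the field $-z$.
\end{lemma}

\begin{proof}
Let $W_k$ be the space of divergence-free fields whose components are homogeneous polynomials of degree $k$. It is the kernel of the contraction map on $\mathrm{Sym}^k(\R^n)^*\otimes\R^n$, and is an irreducible representation of $SL_n(\R)$ \cite[Lectures~13 and~15]{FH}. By Lemma~\ref{lemcone}, $W_1\subseteq\mathcal C$.

\smallskip\noindent\textbf{Step 1: one nonlinear field.}
We have $f_\rho(z)=Az+\rho\,q(z)+O(\rho^2)$, where
\[
q(z)=e_1-z_1e_1+\tfrac12\sum_{k\ne2}z_k^2\,Ae_k .
\]
Since $e^{nA}=\id$, variation of constants gives
\[
\exp(nf_\rho)=\id+\rho\Psi+O(\rho^2),\qquad\Psi(z)=\int_0^ne^{-tA}q(e^{tA}z)\,dt,
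\]
with all derivatives, on compact sets. By \eqref{eqproduct}, the $\rho$-words $\exp(nf_\rho)^{\lfloor t/\rho\rfloor}$ converge to $\exp(t\Psi)$. So $\Psi\in\mathcal C$.

Write $\Psi=\Psi_0+\Psi_1+\Psi_2$ by degree. As $\mathbf 1^{\mathrm t}A=0$, we have $\mathbf 1^{\mathrm t}\Psi_0=n$, so $\Psi_0\neq0$. The linear field $\Psi_1$ has trace $-n$, so $\Psi_1+z\in W_1$. As $A$ has zero diagonal, $\Psi_2\in W_2$. Finally, since $e^{tA}\mathbf 1=\mathbf 1$,
\[
D\Psi_2(\mathbf 1)=\int_0^ne^{-tA}A(\id-E_{22})e^{tA}\,dt,\qquad
\operatorname{tr}\big(A\,D\Psi_2(\mathbf 1)\big)=-n\sum_{k\ne2}|Ae_k|^2<0 .
\]
Thus $\Psi_2\ne0$. Subtracting $\Psi_1+z$ from $\Psi$, we obtain
\begin{equation}\label{eqPsi}
\Psi_0+\Psi_2-z\in\mathcal C .
\end{equation}

\smallskip\noindent\textbf{Step 2: constant and quadratic fields.}
Let
\[
\mathcal C'=\{f\in W_0\oplus W_2\colon f-tz\in\mathcal C\text{ for some }t\geq0\}.
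\]
This is a convex cone, invariant under $SL_n(\R)$, and it contains $\Psi_0+\Psi_2$. The representations $W_0$ and $W_2$ are irreducible and have different dimensions. So $\mathcal C'$ spans $W_0\oplus W_2$, and hence has an interior point.

The average of this point over $SO(n)$ is again an interior point, and is an $SO(n)$-invariant field. For $n\ge3$ an invariant field is radial, and hence odd. But all fields in $W_0\oplus W_2$ are even. So the average is $0$, and $\mathcal C'=W_0\oplus W_2$.

Now let $f$ be one of $\pm e_2$ and $\pm z_1^2e_2$, and choose $t$ with $f-tz\in\mathcal C$. The matrix $\mathrm{diag}(1,N,1/N,1,\dots,1)$ transforms this field into $Nf-tz$. Dividing by $N$ and letting $N\to\infty$ gives $f\in\mathcal C$. By irreducibility, the invariant space $\mathcal C\cap(-\mathcal C)$ contains $W_0$ and $W_2$. It now follows from \eqref{eqPsi} that $-z\in\mathcal C$.

\smallskip\noindent\text{\textbf{Step 3: higher degrees.}}
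The bracket of $z_1^ke_3\in W_k$ with $z_1z_3e_2\in W_2$ is $\pm z_1^{k+1}e_2$. By induction and irreducibility, $\mathcal C\cap(-\mathcal C)$ contains every $W_k$.
\end{proof}

\subsection{From attainable maps to signals}

\begin{proof}[Proof of Proposition~\ref{propreg}]
The target $F$ is the time-one map of a time-dependent field. On a large ball, approximate this field by one which is piecewise constant in time and polynomial in space. We obtain polynomial fields $p_1,\dots,p_m$ on $\R^d$ such that
\[
\tilde F=\exp(p_m)\circ\dots\circ\exp(p_1)
\]
is as close as we like to $F$ in $C^r(B)$.

The fields $(p_j(x),-\zeta\operatorname{div}p_j(x))$ on $\R^n$ are divergence-free. The field $-\zeta e_n$ is the sum of $-z/n$ and a traceless linear field. By Lemma~\ref{lemdivfree}, all of these lie in $\mathcal C$. Hence
\[
(x,\zeta)\mapsto\Big(\tilde F(x),\ \frac{e^{-t}\zeta}{\det D\tilde F(x)}\Big)
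\]
is attainable for each $t\geq0$. Taking $t$ large, we find $\rho>0$ and a $\rho$-word which is within $\varepsilon/2$ of $(F(x),0)$ in $C^r(B\times[-1,1])$. Fix this $\rho$. Let $T$ be the total flow time in the word, which we may assume to be positive.

Let $V(t)=\int_0^tv$. The substitution $z=K_{V(t)}(\tilde z)$ turns \eqref{eqcontrol} into
\begin{equation}\label{eqgauge}
\dot{\tilde z}=DK_{V(t)}(\tilde z)^{-1}f_\rho\big(K_{V(t)}(\tilde z)\big).
\end{equation}
So the time-$T$ map of \eqref{eqcontrol} is that of \eqref{eqgauge} followed by $K_{V(T)}$. This description makes sense for every bounded measurable $V$. By Gronwall's inequality, applied also to the variational equations, the resulting map depends continuously in $C^r$ on $V\in L^1$ and on $V(T)$, as long as $V$ stays uniformly bounded.

Our word is the map obtained from the step function $V$ whose jumps are the sizes of the kicks. Replace this by a Lipschitz function with the same bound and the same final value, which vanishes at $0$ and is sufficiently close in $L^1$. The same continuity then provides $\eta$.
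\end{proof}

\section{Confirming universality}\label{secmain}

\subsection{The main theorem}

\begin{thm}\label{thmmain}
For each even $d\ge2$, the bimolecular network $\mathcal U_d$ is $d$-universal. Consequently, for $d\geq1$, the least number of species in a $d$-universal bimolecular network lies between $d+2$ and $d+4$ if $d$ is even, and between $d+2$ and $d+5$ if $d$ is odd.
\end{thm}

\begin{proof}
The second claim follows from the first, from Lemma~\ref{lemlower}, and from the observation just before that lemma. To prove the first, let $F$, $r$ and $\varepsilon$ be given.

Take $\rho,T,\eta,V$ from Proposition~\ref{propreg}, applied with accuracy $\varepsilon/3$, and decrease $\eta$ so that $\eta<\varepsilon/10$. Then take rate constants for $\mathcal G$, a periodic solution, and $\alpha,\beta$ from Proposition~\ref{propgen}. Consider the skew product formed by the mass action equations of $\mathcal G$ together with
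\begin{equation}\label{eqskew}
\dot z=f_\rho(z)+(\alpha[\sP]-\beta)\,\phi_1(z)\,e_2 .
\end{equation}

\smallskip\noindent\textbf{The return map of the skew product.}
Take a small disc transverse to the periodic solution of $\mathcal G$ at its initial point. Let $\pi$ be the first return map of this disc, in affine coordinates $\omega\in\R^2$ centred at the fixed point. We can choose these coordinates so that $D\pi(0)$ has norm less than $2\eta$.

On the product of the disc with $\R^n$, the return map of the skew product has the form $(G(z,\omega),\pi(\omega))$, where $G(\cdot,0)$ is the time-$T$ map in Proposition~\ref{propreg}. Rescaling $\omega$ by a factor $s$ turns it into $(G(z,s\omega),\,s^{-1}\pi(s\omega))$. As $s\to0$, this converges smoothly to $(G(z,0),D\pi(0)\omega)$. So for small $s$, condition \eqref{eqdef} holds with $w=(\zeta,\omega)\in\R^3$.

\smallskip\noindent\textbf{The skew product as a limit of mass action systems.}
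For small $\nu>0$, introduce coordinates $z$ by
\[
[\sX_2]=1+\nu\rho z_2,\qquad[\sX_k]=\nu^2e^{\rho z_k}\quad(k\ne2).
\]
Keep the rate constants of $\mathcal G$, and give the other reactions of $\mathcal U_d$ the following ones.
\[
\begin{array}{l@{\qquad}l}
\sX_k+\sX_j\to2\sX_j & A_{jk}/\nu\ \text{ if }2\in\{j,k\},\quad A_{jk}/\nu^2\ \text{ otherwise}\\[2pt]
\sX_1\to2\sX_1 & |A_{12}|(\nu^{-1}-1)+\rho+\rho^2\\[2pt]
\sX_2\to2\sX_2 & \nu\beta\\[2pt]
\sX_j\to2\sX_j\ \text{ or }\ \sX_j\to0\quad(j\ge3) & |A_{j2}|(\nu^{-1}-1)\\[2pt]
2\sX_1\to\sX_1 & \rho/\nu^2\\[2pt]
\sX_1+\sX_2\to\sX_1 & \beta/\nu\\[2pt]
\sP+\sX_1\to\sX_1+\sX_2 & \alpha/\nu\\[2pt]
\sP+\sX_2\to\sP & \nu\alpha
\end{array}
\]
All of these are positive. For $j\neq2$, the entry $A_{j2}$ is positive exactly when $j$ is odd and at least $3$, that is, exactly when the network contains $\sX_j\to0$. Using this, the skew-symmetry of $A$, and $A\mathbf 1=0$, we find that the mass action equations for the $\sX_j$ become
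\begin{align*}
\dot z_j&=(f_\rho(z))_j\qquad(j\ne2),\\
\dot z_2&=(1+\nu\rho z_2)\big((A\phi(z))_2-\beta\phi_1(z)\big)+\alpha[\sP]\big(\phi_1(z)-\nu z_2\big).
\end{align*}
The equations of $\mathcal G$ are unchanged, apart from an extra term $-\nu\alpha[\sP]e^{\rho z_1}$ in the equation for $[\sP]$.

As $\nu\to0$, this system converges smoothly to the skew product, and any given compact set of values of $z$ eventually corresponds to positive concentrations. Hence \eqref{eqdef} holds for $\mathcal U_d$ when $\nu$ is small.
\end{proof}

\subsection{Attractors}

Condition \eqref{eqdef} gives information about the dynamics for all time, because it forces an attracting invariant manifold. The following argument is the usual graph transform.

\begin{lemma}\label{lemgraph}
Let a CRN be $d$-universal, let $F$ be a target, and let $r\geq1$. For a nonempty open set of rate constants, a first return map $\Pi$ satisfies
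\[
\Pi(x,\chi(x))=\big(\tilde F(x),\chi(\tilde F(x))\big)\qquad(x\in B),
\]
where $\chi\colon\R^d\to\R^k$ is $C^r$, and $\tilde F$ is as close to $F$ in $C^r(B)$ as we please. On $B\times[-1,1]^k$, the map $\Pi$ at least halves $|w-\chi(x)|$.
\end{lemma}

\begin{proof}
Extend $F$ to a compactly supported diffeomorphism of $\R^d$. Apply \eqref{eqdef} on the ball $2B$, with $r+1$ in place of $r$. Multiply $\Pi-(F,0)$ by a fixed cutoff function of $x$ which equals $1$ near $B$ and is supported in $2B$. This gives a map $(\Pi_1,\Pi_2)$ on $\R^d\times[-1,1]^k$ which is within $O(\varepsilon)$ of $(F,0)$ in $C^{r+1}$.

If $\|\chi\|_{C^{r+1}}\le1$, then $F_\chi=\Pi_1(\cdot,\chi(\cdot))$ is a diffeomorphism within $O(\varepsilon)$ of $F$. So
\[
\chi^\sharp=\Pi_2(\cdot,\chi(\cdot))\circ F_\chi^{-1}
\]
has $C^{r+1}$ norm $O(\varepsilon)$. The $w$-derivatives of $\Pi_1$ and $\Pi_2$ are $O(\varepsilon)$, and therefore
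\[
\big|\Pi_2(x,w)-\chi^\sharp(\Pi_1(x,w))\big|\le O(\varepsilon)\,|w-\chi(x)| .
\]
In particular, $\chi\mapsto\chi^\sharp$ is a contraction in the uniform norm. Its iterates are bounded in $C^{r+1}$, so they converge in $C^r$ to a fixed point. This fixed point has the stated properties, with $\tilde F=F_\chi$.
\end{proof}

\begin{cor}\label{corsix}
Let $\Lambda_1,\dots,\Lambda_m$ be compact hyperbolic sets of orientation-preserving diffeomorphisms of the plane. For a nonempty open set of rate constants, the six-species network \eqref{eqU2} has disjoint positive invariant sets whose first return maps are topologically conjugate to the dynamics on $\Lambda_1,\dots,\Lambda_m$. Attractors correspond to attractors.
\end{cor}

\begin{proof}
Modify each diffeomorphism far from $\Lambda_j$ so that it has compact support. Conjugate the resulting maps into disjoint discs inside $B$, and let $F$ be their composition. Now apply Lemma~\ref{lemgraph} and the structural stability of hyperbolic sets \cite[Section~18.2]{KH}.
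\end{proof}

For instance, in \eqref{eqU2} any number of stable periodic orbits can coexist with any number of Plykin attractors. Lemma~\ref{lemgraph} also transfers behaviours which are robust without being uniformly hyperbolic, such as normally attracting invariant circles and persistent homoclinic tangencies.

\begin{cor}\label{cormanifold}
Let $F$ be a smooth diffeomorphism of a closed manifold $\mathcal M$ of dimension $m$, and let $r\ge1$. For a nonempty open set of rate constants, a first return map of $\mathcal U_{2m+2}$ has an attracting invariant $C^r$ manifold diffeomorphic to $\mathcal M$, on which it is as close to $F$ in $C^r$ as we please. The network has $2m+6$ species and depends only on $m$.
\end{cor}

\begin{proof}
Embed $\mathcal M$ in the interior of $B\subseteq\R^{2m+2}$. By Whitney's theorem, any two embeddings of $\mathcal M$ in $\R^{2m+2}$ are isotopic. So $F$ extends to an orientation-preserving diffeomorphism of $\R^{2m+2}$. Follow this by a long time of a flow which fixes $\mathcal M$ pointwise and contracts the fibres of a tubular neighbourhood. For the resulting target, $\mathcal M$ is attracting and $r$-normally hyperbolic. Such a manifold persists, with $C^r$-close dynamics, under $C^r$-small perturbations \cite[Theorem~4.1]{HPS}. Now apply Lemma~\ref{lemgraph}.
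\end{proof}

\subsection{Mass conserving and reversible networks}

The following uses the device of adding an abundant species, as in \cite{BBHadd}.

\begin{cor}\label{corclosed}
For each even $d\ge2$, there is a reversible, bimolecular, $d$-universal CRN with $d+5$ species in which every reaction conserves the number of molecules.
\end{cor}

\begin{proof}
In each reaction of $\mathcal U_d$ which changes the number of molecules, add one molecule of a new species $\mathsf Z$ to the smaller complex. The network remains bimolecular and has the same rank. On the class with total concentration $C$, the concentration $[\mathsf Z]$ is $C$ minus the sum of the others.

Divide by $C$ the rate constant of each reaction which has $\mathsf Z$ as a reactant. As $C\to\infty$, the equations on this class converge smoothly to those of $\mathcal U_d$, so \eqref{eqdef} holds for large $C$. It continues to hold when the missing reverse reactions are added with sufficiently small rate constants.
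\end{proof}

\section{Discussion and conclusions}

For robust behaviours of return maps, we have determined the number of species needed in the worst case to within two in even dimensions and three in odd dimensions. Three species are needed for a limit cycle in a bimolecular network \cite{BH}. Six already suffice for all robust dynamics of orientation-preserving planar diffeomorphisms, and one network serves for all of them. For a behaviour of this kind, the search for the networks with fewest species, in the manner of \cite{BB}, is thus confined to a fixed finite list.

The complexity of the target is stored in the rate constants. The whole sequence of excursions is selected by the single number $\lambda$ in Lemma~\ref{lemconcat}, and the other parameters only set scales and offsets. The construction uses widely separated rate constants, and we expect the open sets it produces to be extremely small. We have made no attempt to estimate them. Note also that the theorem gives approximation. It does not claim that a behaviour which can be destroyed by arbitrarily small perturbations, such as a bifurcation of high codimension, occurs exactly.

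Two questions seem natural.
\begin{enumerate}
\item Is there a $2$-universal bimolecular network with four or five species? Lemma~\ref{lemlower} shows that the register must have a spare dimension, and a bimolecular generator needs three species. So an improvement would seem to require substantial feedback from the register to the generator.
\item Can a single choice of rate constants approximate all targets at once, on different cross-sections, as the universal maps of \cite{BD,Tur15} do?
\end{enumerate}

\appendix

\section{The singular limit of the generator}\label{applimit}

Lemma~\ref{lemlimit} is a statement of entry--exit type; see \cite{DMS} for the general theory, and \cite{JKPS} for similar limits in epidemic models. We give a direct proof.

\subsection{The limiting pulse and quiet interval}

In the time $t/\mu$, system \eqref{eqmodel} tends as $\mu\to0$ to
\[
p'=up,\qquad u'=-p,\qquad y'=bp^2-ap .
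\]
This has the first integrals
\[
H_1=p+\tfrac12u^2,\qquad H_2=y-au+b\big(H_1u-\tfrac16u^3\big).
\]
So the orbit which leaves $(0,u_0,y_0)$, where $u_0>0$, ends at $(0,-u_0,y_1)$, with
\[
y_1=y_0-2au_0+\tfrac23bu_0^3=y_0+u_0-\lambda u_0(1-u_0^2).
\]
On $\{p=0\}$, system \eqref{eqmodel} is linear. The solution starting at $(-u_0,y_1)$ has $y(t)=y_1e^{-t/\delta}$ and
\begin{equation}\label{eqflight}
u(t)=\frac1\gamma+\Big(-u_0+\frac{y_1}{1-\gamma\delta}-\frac1\gamma\Big)e^{-\gamma t}-\frac{y_1}{1-\gamma\delta}\,e^{-t/\delta}.
\end{equation}
Let $Q_\delta(u_0,y_0)$ be the value of $(u,y)$ at the first positive zero of $\ell(t)=\int_0^tu$.

Let $(u_0,y_0)$ range over a small compact neighbourhood $\mathcal K$ of the points $(u_j,0)$. On $\mathcal K$, both $u_0$ and $u_0-y_1$ are positive. By \eqref{eqflight}, $u(t)$ is negative on an initial time interval which is independent of small $\delta$. After this interval, the last term in \eqref{eqflight} tends to zero, with its derivatives, as $\delta\to0$. So for small $\delta$, the first positive zero of $\ell$ exists and is simple. As $\delta\to0$,
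\begin{equation}\label{eqQ}
Q_\delta\to Q_0\ \text{ in }C^1(\mathcal K),\qquad Q_0(u_0,y_0):=\big(h(\lambda u_0(1-u_0^2)-y_0),\,0\big),
\end{equation}
and the zero tends to $\tau$ evaluated at the first component of $Q_0$.

\subsection{Convergence of the return map}

Fix a small $\delta$, and fix $p_0>0$ with $p_0<u_0^2/4$ on $\mathcal K\cup Q_\delta(\mathcal K)$. On the sections
\[
\Sigma_\pm=\{p=p_0,\ \pm u>0\}
\]
we use the coordinates $H=(H_1,H_2)$. We identify a point of $\Sigma_+$ with the point $(0,u_0,y_0)$, $u_0>0$, which has the same value of $H$. We claim that the first return map of \eqref{eqmodel} to $\Sigma_+$ tends to $Q_\delta$ in $C^1(\mathcal K)$ as $\mu\to0$.

Put $\ell=\mu\ln(p/p_0)$, so that $\dot\ell=u$. Choose $\ell_0>0$ so small that, during each limiting quiet interval, $\ell$ crosses $-\ell_0$ exactly twice, and $u^2>3p_0$ whenever $\ell\geq-\ell_0$. We split the orbit into four passages.
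\begin{enumerate}
\item \emph{From $\Sigma_+$ to $\Sigma_-$.} In the time $t/\mu$, this is a regular perturbation between transverse sections. The transition map tends to the identity in $C^1$, and the elapsed time is $O(\mu)$.

\item \emph{From $\ell=0$ down to $\ell=-\ell_0$.} The derivative $\dot H$ contains no terms in $1/\mu$. Moreover, $u=-\sqrt{2(H_1-p)}$ and $y$ are smooth functions of $(H,p)$. With $\ell$ as the independent variable, we obtain
\[
\frac{d(H,t)}{d\ell}=\Theta\big(H,\,p_0e^{\ell/\mu}\big),
\]
where $\Theta$ is independent of $\mu$ and is smooth for $0\le p\le p_0<H_1$. Since $\int_{-\ell_0}^0e^{\ell/\mu}\,d\ell\le\mu$, Gronwall's inequality shows that the solution, and its derivative with respect to the initial data, are within $O(\mu)$ of those obtained with $\Theta(H,0)$.

\item \emph{From $\ell=-\ell_0$ back to $\ell=-\ell_0$.} In the coordinates $(u,y,\ell)$, on bounded subsets of $\{\ell\le-\ell_0/2\}$, the system differs from the linear one by $O(\mu^{-2}e^{-\ell_0/(2\mu)})$ in $C^1$. This is again a regular perturbation between transverse sections.

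\item \emph{From $\ell=-\ell_0$ up to $\ell=0$.} This is treated like the second passage, with $u=\sqrt{2(H_1-p)}$.
\end{enumerate}
Composing the four transition maps proves the claim. It also shows that the return time converges to the length of the limiting quiet interval.

\subsection{The periodic orbit}

The point $(c,0)$ is periodic for $Q_0$, with least period $N$. At every point, the second row of $DQ_0$ vanishes. At $(c,0)$, the first column vanishes too. So $D(Q_0^N)(c,0)$ is nilpotent. By \eqref{eqQ}, the claim above, and the implicit function theorem, the periodic point persists for small $\delta$ and then small $\mu$, with the same least period and with multipliers tending to $0$. Together with the convergence of the return times, this proves part (1) of Lemma~\ref{lemlimit}.

For part (2), integrate the second equation of \eqref{eqmodel} between two times which lie inside quiet intervals. As $\mu\to0$, the functions $u$ and $y$ converge boundedly to the limiting solution. The integral of $p/\mu$ therefore tends to the sum of the downward jumps of $u$ between these times. A pulse which begins at $u_0$ produces a jump of $2u_0$, and these values tend to $2u_j$ as $\delta\to0$. \qed

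\end{document}
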